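\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathbb Z[\omega]}
\newcommand{\ee}{\breve e}

\title[Low-lying zeros of cubic Hecke $L$-functions]{Low-lying zeros of cubic Hecke $L$-functions:\\ Non-vanishing and the curves $x^3+y^3=d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming GRH, we verify the Katz--Sarnak prediction for the $1$-level density of the squarefree family of cubic Hecke $L$-functions over $\Q(\sqrt{-3})$ when the Fourier transform of the test function is supported in $(-\frac43,\frac43)$. It follows that at least one quarter of these $L$-functions are nonzero at the central point. This improves the support $\frac{13}{11}$ and the proportion $\frac2{13}$ of David and G\"ulo\u{g}lu. For the elliptic curves $x^3+y^3=d$ over $\Q$ we obtain the support $(-\frac58,\frac58)$. Both results rest on a new bound for shifted cubic Gauss sums at primes, on average over the shift.
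\end{abstract}

\maketitle

\section{Introduction}

Let $\omega=e^{2\pi i/3}$ and $N(z)=|z|^2$. Our first object of study is the family of Hecke $L$-functions $L(s,\chi_d)$, where $\chi_d:=\big(\frac{\cdot}{d}\big)_3$ is the cubic residue symbol and $d$ runs over
$$\mathcal F:=\big\{d\in\OO:\ d\equiv 1 \bmod 9,\ d\neq1,\ d\text{ squarefree}\big\}.$$
Each $\chi_d$ is a primitive Hecke character of $\Q(\omega)$ of conductor $(d)$. For earlier work on the zeros and central values of cubic $L$-functions we refer to Luo \cite{Lu}, Baier and Young \cite{BY}, Gao and Zhao \cite{GZ}, David and G\"ulo\u{g}lu \cite{DG}, David, de Faveri, Dunn and Stucky \cite{DFDS}, and Diaconu, Ion, Pa\c{s}ol and Popa \cite{DIPP}. By GRH we always mean the Riemann Hypothesis for all Hecke $L$-functions of $\Q(\omega)$.

Fix a smooth function $w\geq0$, not identically zero, with compact support in $(0,\infty)$. Let $\phi$ be a real even Schwartz function such that $\widehat\phi(u)=\int\phi(x)e^{-2\pi ixu}dx$ has compact support, and put $\sigma:=\sup(\operatorname{supp}\widehat\phi)$. The $1$-level density of the family is
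$$\mathcal D(\phi;X):=\frac1{W(X)}\sum_{d\in\mathcal F}w\Big(\frac{N(d)}X\Big)\sum_{\gamma_d}\phi\Big(\gamma_d\frac{\log X}{2\pi}\Big),\qquad W(X):=\sum_{d\in\mathcal F}w\Big(\frac{N(d)}X\Big),$$
where $\frac12+i\gamma_d$ runs over the nontrivial zeros of $L(s,\chi_d)$.

According to Katz and Sarnak \cite{KS}, the family has unitary symmetry, so that $\mathcal D(\phi;X)$ should tend to $\widehat\phi(0)$ for every $\sigma$. Under GRH the range $\sigma<1$ follows by averaging over $d$ for each prime separately, but this range says nothing about non-vanishing at $s=\frac12$. Beyond it one meets sums of cubic Gauss sums over primes. David and G\"ulo\u{g}lu \cite{DG} estimated these sums and reached $\sigma<\frac{13}{11}$ under GRH. Our first theorem extends their range (see Section \ref{section density}).

\begin{theorem}\label{theorem Hecke}
Assume GRH and let $\sigma<\frac43$. Then
$$\mathcal D(\phi;X)=\widehat\phi(0)+O\Big(\frac{\log\log X}{\log X}\Big).$$
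\end{theorem}

\begin{corollary}\label{corollary nonvanishing}
Assume GRH. Then
$$\liminf_{X\to\infty}\frac{\#\{d\in\mathcal F: N(d)\leq X,\ L(\frac12,\chi_d)\neq0\}}{\#\{d\in\mathcal F:N(d)\leq X\}}\geq\frac14.$$
\end{corollary}

\begin{remark}
The best previous proportions that we know of are $\frac2{13}$ under GRH \cite{DG} and $\frac17$ unconditionally \cite{DFDS}. The conjectured proportion is $1$, and this remains open.
\end{remark}

The method also applies to the elliptic curves $E_d:x^3+y^3=d$ over $\Q$, whose $L$-functions are cubic twists of a Hecke $L$-function of $\Q(\omega)$. This family is much thinner, since the conductor of $E_d$ is $\asymp d^2$ for squarefree $d$. Fix an integer $c_0\not\equiv0\bmod9$, let $\mathcal E$ be the set of squarefree positive integers $d\equiv c_0\bmod 9$, and define
$$\mathcal D_{\mathcal E}(\phi;X):=\frac1{W_{\mathcal E}(X)}\sum_{d\in\mathcal E}w\Big(\frac dX\Big)\sum_{\gamma}\phi\Big(\gamma\frac{\log (X^2)}{2\pi}\Big),\qquad W_{\mathcal E}(X):=\sum_{d\in\mathcal E}w\Big(\frac dX\Big),$$
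where $1+i\gamma$ runs over the nontrivial zeros of $L(s,E_d)$. Here the expected symmetry is orthogonal. Treating each prime separately gives the range $\sigma<\frac12$, and we are not aware of an earlier result that goes further.

\begin{theorem}\label{theorem curves}
Assume GRH and let $\sigma<\frac58$. Then
$$\mathcal D_{\mathcal E}(\phi;X)=\widehat\phi(0)+\frac{\phi(0)}2+O\Big(\frac{\log\log X}{\log X}\Big).$$
In particular, the average analytic rank of $E_d$ over $d\in\mathcal E$, $d\leq X$, is at most $\frac{21}{10}+o(1)$.
\end{theorem}

\begin{remark}
The closest earlier result is due to David, Devin, Fazzari and Waxman \cite{DDFW}, who treat the quartic twists $y^2=x^3-dx$ under GRH for $\sigma<\frac35$. The ranks of the curves $E_d$ have also been studied by descent \cite{ABS,KoS}, and the converse theorem announced in \cite{OA} turns Selmer corank $0$ or $1$ into the same analytic rank. Those methods concern the central point only.
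\end{remark}

We now state the estimate behind both theorems. An element of $\OO$ is \emph{primary} if it is $\equiv1\bmod3$. Put $\ee(z):=e^{2\pi i(z+\bar z)}$, and for primary $n$ and $r\in\OO$ set
$$g(r,n):=\sum_{x\bmod n}\chi_n(x)\ee\Big(\frac{rx}n\Big),\qquad f_r(n):=\overline{\chi_n}(r)\frac{g(1,n)}{|n|}.$$

\begin{theorem}\label{theorem Gauss}
Assume GRH. Let $\eps>0$, $1\leq K\leq P^{1/4}$ and $0\neq h\in\OO$. Let $F$ be a smooth function supported in $[\frac12,2]^2$ whose partial derivatives of order at most $J$ are bounded by $1$, where $J$ is a large absolute constant. Then, with $n$ running over primary elements, we have for every $\kappa\in\OO$ that
\begin{equation}\label{Gauss one}
\sum_{\substack{k\in\OO\\k\equiv\kappa\bmod9}}\sum_n\Lambda(n)f_{hk}(n)F\Big(\frac{N(k)}K,\frac{N(n)}P\Big)\ll_\eps N(h)K^{\frac12}P^{\frac78+\eps}.
\end{equation}
Moreover,
\begin{equation}\label{Gauss two}
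\sum_{k=1}^\infty\bigg|\sum_n\Lambda(n)\frac{\bar n}{|n|}f_{hk}(n)F\Big(\frac kK,\frac{N(n)}P\Big)\bigg|\ll_\eps N(h)P^\eps\big(K^{\frac12}P^{\frac78}+K^{\frac54}P^{\frac34}\big).
\end{equation}
\end{theorem}

In the applications $K$ is about $P/X$, and the sums have to be smaller than $P$ by a power. For a single $k$, the inner sum in \eqref{Gauss one} can be as large as $P^{5/6}$ (see \cite{DR}). Even that bound, used for each $k$, would only give $\sigma<\frac65$ in Theorem \ref{theorem Hecke}. We therefore keep the sum over $k$. After Vaughan's identity, used as in Heath-Brown and Patterson \cite{HBP}, the relation $f_k(ab)=f_k(a)f_{ka}(b)$ lets us merge $k$ with the shorter variable $a$. The cubic large sieve of Heath-Brown \cite{HB} is too weak for the resulting mean square in our range. We use instead an idea of Dunn and Radziwi\l\l{} \cite{DR}: a second Poisson summation removes the Gauss sums, after which GRH can be applied. The remaining sums are handled through Kubota's Dirichlet series, using the second moment bound of \cite{DFDS}. Their polar terms are too large to be added in absolute value, and we show that they cancel in the sum over $k$.

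\section{A mean square of sums of Gauss sums}\label{section mean square}

\subsection{Notation and Poisson summation}

The letters $a,b,c,n,q,u,v$ denote primary elements and $\pi$ a primary prime, unless we say otherwise. Convolutions and the functions $\mu,\Lambda$ refer to the monoid of primary elements, with $\Lambda(\pi^j)=\log N(\pi)$. The value of $\eps$ may change from line to line. We put $\lambda:=\sqrt{-3}$ and
$$\xi(n):=(\bar n/|n|)^\ell,\qquad \ell\in\{0,1\}.$$
The case $\ell=0$ leads to \eqref{Gauss one} and the case $\ell=1$ to \eqref{Gauss two}.

We use the following classical facts (see \cite[Ch.\ 9]{IR} and \cite[Sect.\ 2]{DG}). Cubic reciprocity states that $\chi_a(b)=\chi_b(a)$. For $r\neq0$, the map $n\mapsto\xi(n)\chi_n(r)$ is a Hecke character modulo $9r$. It is principal if and only if $\ell=0$ and $r$ is a cube. We put $\iota(r):=1$ in this case and $\iota(r):=0$ otherwise. The nine characters
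\begin{equation}\label{nine}
n\mapsto\chi_n(\eta),\qquad\eta\in H:=\{\omega^i\lambda^j:0\leq i,j\leq2\},
\end{equation}
are all the characters of the group of primary residues modulo $9$. Finally, $|f_r(n)|=1$ if $n$ is squarefree and coprime to $r$, $f_r(n)=0$ otherwise, and
\begin{equation}\label{twisted}
f_r(ab)=f_r(a)f_{ra}(b)
\end{equation}
for all $a,b$. (Both sides vanish if $(a,b)\neq1$.)

The lattice dual to $\OO$ under $(x,y)\mapsto\ee(xy)$ is $\lambda^{-1}\OO$. Suppose that $\theta$ is periodic modulo a nonzero $m\in\OO$ and that $\Phi(|z|^2)$ is a Schwartz function on $\mathbb C$. Then Poisson summation gives
\begin{equation}\label{Poisson}
\sum_{r\in\OO}\theta(r)\Phi\Big(\frac{N(r)}Y\Big)=\frac Y{N(m)}\sum_{k\in\OO}\check\Phi\Big(\frac{YN(k)}{N(m)}\Big)\sum_{x\bmod m}\theta(x)\ee\Big(\frac{kx}{\lambda m}\Big),
\end{equation}
where $\check\Phi(t):=\frac2{\sqrt3}\int_{\mathbb C}\Phi(|z|^2)\ee\big(z\sqrt{t/3}\big)\,dA(z)$ and $dA$ is Lebesgue measure. For $\Phi(t)=e^{-\pi t}$ we have $\check\Phi(t)=\frac2{\sqrt3}e^{-4\pi t/3}$.

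\subsection{The mean square}

Let $J_0$ be a large absolute constant. A \emph{weight} is a smooth function supported in $[\frac14,4]$ whose derivatives of order at most $J_0$ are bounded by $1$. A \emph{block} of length $M\geq1$ is a function of one of the forms
$$V\Big(\frac{N(n)}M\Big),\qquad\mu(n)\mathbf 1_I(N(n))V\Big(\frac{N(n)}M\Big),\qquad\Lambda(n)\mathbf 1_I(N(n))V\Big(\frac{N(n)}M\Big),$$
where $V$ is a weight and $I$ an interval. We call the first a \emph{smooth block} and the second a \emph{M\"obius block}. The length of a convolution of blocks is the product of their lengths.

In the next two lemmas, $\beta$ is a convolution of at most three blocks, of length $B\ll P$. We write $T\geq1$ for the product of the lengths of those blocks that are not M\"obius blocks.

\begin{lemma}\label{lemma blocks}
Assume GRH. For all $q$, all $r\neq0$ and $0\leq\Re(s)\leq2$, we have
$$\sum_n\mu^2(qn)\beta(qn)\xi(n)\chi_n(r)N(n)^{s-\frac12}\ll(PN(r))^\eps(1+|s|)^3\Big(\frac B{N(q)}\Big)^{\Re(s)}T^{\iota(r)/2}.$$
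\end{lemma}

\begin{proof}
The sum is empty unless $q$ is squarefree and $N(q)\ll B$. Let $\gamma$ be one of $\mu^2$, $\mu$, $\mu^2\Lambda$. Under GRH, Perron's formula and \cite[Thms.\ 5.15 and 5.19]{IK} give
$$\sum_{\substack{N(n)\leq x\\(n,q)=1}}\gamma(n)\xi(n)\chi_n(r)\ll x^{\frac12}(xN(qr))^\eps,$$
provided that $\iota(r)=0$ or $\gamma=\mu$. In the remaining cases the sum is trivially $O(x^{1+\eps})$. For a single block the claim follows by partial summation, with $1+|s|$ in place of $(1+|s|)^3$. (If the block involves $\Lambda$ and $q\neq1$, only the term $n=1$ can occur.)

Now let $\beta=\beta_1*\beta_2$, and put $\theta(n):=\xi(n)\chi_n(rq^3)N(n)^{s-1/2}$. This function is completely multiplicative and vanishes unless $(n,q)=1$. We detect the coprimality of the two factors of $n$ by M\"obius inversion. The sum in the lemma then equals
$$\sum_{q_1q_2=q}\ \sum_{N(v)\ll B}\mu(v)\theta(v)^2\prod_{i=1}^2\Big(\sum_n\mu^2(q_ivn)\beta_i(q_ivn)\theta(n)\Big).$$
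We insert the bounds for $\beta_1$ and $\beta_2$, noting that $\iota(rq^3)=\iota(r)$. What is left is the sum of $1/N(v)$ over $q_1,q_2,v$, and this is $O(P^\eps)$.
\end{proof}

The next lemma is a form of the dispersion estimate of \cite{DR}. It is important for us that its last term contains $T$ rather than $B$, and is absent when $\ell=1$.

\begin{lemma}\label{lemma mean square}
Assume GRH. Let $R\geq1$, and let $y\in\OO$ satisfy $0<N(y)\ll P^2$. Then
$$\sum_{0<N(r)\leq R}\Big|\sum_b\beta(b)\xi(b)f_{yr}(b)\Big|^2\ll P^\eps\Big(RB+B^2+\mathbf 1_{\ell=0}\,(RB)^{\frac23}T\Big).$$
\end{lemma}

\begin{proof}
Put $\beta^*(b):=\mu^2(b)\beta(b)\xi(b)\overline{\chi_b}(y)$. By positivity it is enough to bound
$$S:=\sum_{r\in\OO}e^{-\pi N(r)/R}\Big|\sum_b\beta^*(b)f_1(b)\overline{\chi_b}(r)\Big|^2.$$
We expand the square and write the two variables as $qc_1$ and $qc_2$ with $(c_1,c_2)=1$. Then $q,c_1,c_2$ are squarefree and pairwise coprime, $(q,y)=1$, and $\theta:=\overline{\chi_{c_1}}\chi_{c_2}$ is a primitive character modulo $c_1c_2$. By \eqref{twisted},
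$$f_1(qc_1)\overline{f_1(qc_2)}\ \overline{\chi_{qc_1}}(r)\chi_{qc_2}(r)=f_1(c_1)\overline{f_1(c_2)}\,\theta(qr)\sum_{u\mid(q,r)}\mu(u).$$
The Chinese remainder theorem and cubic reciprocity show that
$$\sum_{x\bmod c_1c_2}\theta(x)\ee\Big(\frac{kx}{\lambda c_1c_2}\Big)=\theta(\lambda)\overline\theta(k)\,|c_1c_2|\,\overline{f_1(c_1)}f_1(c_2).$$
Thus the Gauss sums cancel when we apply \eqref{Poisson} to the sum over $r/u$. Since $\theta=\overline\theta{}^{\,2}$, we obtain
$$S=\frac{2R}{\sqrt3}\sum_{\substack{N(q)\ll B\\(q,y)=1}}\mu^2(q)\sum_{u\mid q}\frac{\mu(u)}{N(u)}\sum_{k\in\OO}S(q,u,k),$$
where, with $z:=k(\lambda qu)^2$,
$$S(q,u,k):=\sum_{(c_1,c_2)=1}\frac{\beta^*(qc_1)\chi_{c_1}(z)\,\overline{\beta^*(qc_2)\chi_{c_2}(z)}}{|c_1c_2|}\exp\Big(-\frac{4\pi RN(k)}{3N(uc_1c_2)}\Big).$$
For $k=0$ only $c_1=c_2=1$ survives, and these terms contribute $O(P^\eps RB)$ to $S$.

Let $k\neq0$ and fix $\sigma_0\in(0,2]$. By Mellin and M\"obius inversion,
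$$S(q,u,k)=\frac1{2\pi i}\int_{(\sigma_0)}\Gamma(s)\Big(\frac{3N(u)}{4\pi RN(k)}\Big)^s\sum_{(v,z)=1}\mu(v)N(v)^{2s-1}D(qv,s)\overline{D(qv,\bar s)}\,ds,$$
where $D(q,s):=\sum_n\beta^*(qn)\chi_n(z)N(n)^{s-1/2}$. Lemma \ref{lemma blocks} with $r=zy^2$ yields
\begin{equation}\label{Squk}
S(q,u,k)\ll(PN(k))^\eps\Big(\frac{N(u)B^2}{RN(k)N(q)^2}\Big)^{\sigma_0}T^{\iota(zy^2)}.
\end{equation}
If $\iota(zy^2)=0$ we take $\sigma_0=1+2\eps$. The sums over $k$, $u$ and $q$ then converge, and the contribution to $S$ is $O(P^{5\eps}B^2)$.

If $\iota(zy^2)=1$, then $\ell=0$ and $k(\lambda quy)^2$ is a cube. Hence $k$ is a cube times a cubefree element $k_0$ that depends only on $q,u,y$. Every prime factor of $q$ divides $\lambda quy$ exactly once or twice, so $q\mid k_0$. It follows that the sum of $N(k)^{-1/3-\eps}$ over these $k$ is $O(N(q)^{-1/3})$. Taking $\sigma_0=\frac13+2\eps$ in \eqref{Squk}, we find a contribution to $S$ of
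$$\ll P^{5\eps}(RB)^{\frac23}T\sum_{N(q)\ll B}\frac1{N(q)}\sum_{u\mid q}1\ll P^{6\eps}(RB)^{\frac23}T.$$
The lemma follows on renaming $\eps$.
\end{proof}

\section{Smooth sums of Gauss sums}\label{section Kubota}

We normalize Kubota's Dirichlet series as
$$\psi(r,s):=\sum_n\frac{\xi(n)g(r,n)}{N(n)^{s+\frac12}}\qquad(0\neq r\in\OO),$$
and we quote three of its properties. Here $C$ is an absolute constant and $\eps$ is small.
\begin{enumerate}
\item[(K1)] The function $\psi(r,s)$ is holomorphic for $\Re(s)>\frac12$, except for at most a simple pole at $s=\frac56$ when $\ell=0$. For $\Re(s)\geq\frac12+\eps$ and $|s-\frac56|>\frac16$ we have $\psi(r,s)\ll N(r)^{\frac14+\eps}(1+|s|)^C$.
\item[(K2)] If $\ell=0$ and $\Re(s)=\frac12+\eps$, then $\sum_{0<N(r)\leq R}|\psi(r,s)|^2\ll R^{1+\eps}(1+|s|)^C$.
\item[(K3)] If $\ell=0$, the residue $\tau(r)$ at $s=\frac56$ is bounded and satisfies $\tau(r\pi^3)=\tau(r)$. For $\pi\nmid r$ we have $\tau(r\pi)=\overline{f_r(\pi)}N(\pi)^{-\frac16}\tau(r)$ and $\tau(r\pi^2)=0$.
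\end{enumerate}
Property (K1) is \cite[Lemma 4]{HBP} for primary $r$. For general $r$ see \cite[Lemma, p.\ 200]{P2}, and also \cite[Lemma 6.3]{DFDS} when $\ell=0$. Property (K2) is the Lindel\"of-on-average bound of \cite[Sect.\ 6]{DFDS}. Property (K3) is part of Patterson's evaluation of the coefficients of the cubic theta function \cite{P1} (cf.\ \cite[Lemma 6.3]{DFDS}). For $\ell=0$ we put
$$\rho(r):=\nu(r)\tau(r),\qquad\nu(r):=\prod_{\pi\mid r}\Big(1+\frac1{N(\pi)}\Big)^{-1},$$
and for $\ell=1$ we put $\rho(r):=0$. We write $\mathcal MV$ for the Mellin transform of $V$.

\begin{lemma}\label{lemma smooth}
Let $V$ be a weight, $B\geq\frac14$ and $r\neq0$. Then
$$\sum_b\xi(b)f_r(b)V\Big(\frac{N(b)}B\Big)=\rho(r)\mathcal MV(\tfrac56)B^{\frac56}+E(r),$$
where $E(r)\ll B^{\frac12+\eps}N(r)^{\frac14+\eps}$. If $\ell=0$, then also $\sum_{0<N(r)\leq R}|E(r)|^2\ll(BR)^{1+\eps}$.
\end{lemma}

\begin{proof}
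The series $Z(r,s):=\sum_n\xi(n)f_r(n)N(n)^{-s}$ is $\psi(r,s)$ restricted to $(n,r)=1$. We remove this restriction one prime at a time, as in \cite{HBP,BY}. For a finite set $\mathcal S$ of primary primes, let $\psi_{\mathcal S}(r)$ be the series $\psi(r,s)$ restricted to $n$ with no prime factor in $\mathcal S$.

Let $\pi\notin\mathcal S$ and $\pi\nmid r$, and put $\mathcal S':=\mathcal S\cup\{\pi\}$, $p:=N(\pi)$ and $x:=\xi(\pi)p^{-s}$. The series $\psi_{\mathcal S'}(r\pi^j)$ depends only on $j$ modulo $3$. For $\pi\nmid n$ we have
$$g(r\pi^j,\pi^mn)=g(r\pi^j,\pi^m)\,g(r\pi^{j+m},n).$$
If $j\in\{0,1,2\}$ and $m\geq1$, then $g(r\pi^j,\pi^m)$ vanishes unless $m=j+1$, in which case it equals $g(r,\pi)$, $p\,\overline{g(r,\pi)}$ and $-p^2$ respectively (see \cite[Sect.\ 2]{DG}). Hence, with $\Delta:=1-p^{1/2}x^3$,
\begin{align*}
\psi_{\mathcal S}(r)&=\psi_{\mathcal S'}(r)+f_r(\pi)x\,\psi_{\mathcal S'}(r\pi),\\
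\psi_{\mathcal S}(r\pi)&=\psi_{\mathcal S'}(r\pi)+\overline{f_r(\pi)}p^{\frac12}x^2\psi_{\mathcal S'}(r),\\
\psi_{\mathcal S}(r\pi^2)&=\Delta\,\psi_{\mathcal S'}(r\pi^2).
\end{align*}
Solving the first two equations gives
\begin{equation}\label{solved}
\Delta\,\psi_{\mathcal S'}(r)=\psi_{\mathcal S}(r)-f_r(\pi)x\,\psi_{\mathcal S}(r\pi),\qquad
\Delta\,\psi_{\mathcal S'}(r\pi)=\psi_{\mathcal S}(r\pi)-\overline{f_r(\pi)}p^{\frac12}x^2\psi_{\mathcal S}(r).
\end{equation}
For $\Re(s)>\frac12$ we have $|\Delta|\geq\frac34$. So for $j\geq1$, the series $\psi_{\mathcal S'}(r\pi^j)$ is a combination of at most two series $\psi_{\mathcal S}(r\pi^i)$ with $i\leq j$, with holomorphic coefficients bounded by $\frac43$. Iterating, we see that for every $r\neq0$ the function $Z(r,s)$ is a combination of the $\psi(r/v,s)$ with $v\mid r$, with holomorphic coefficients that are $O(N(r)^\eps)$.

Thus (K1) holds for $Z$. So does (K2), because
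$$\sum_{0<N(r)\leq R}|Z(r,s)|^2\ll R^{1+\eps}\sum_{0<N(r)\leq R}\frac{|\psi(r,s)|^2}{N(r)}.$$
If $\ell=0$ and $s=\frac56$, then $\Delta=1-p^{-2}$. Induction on $\mathcal S$, using \eqref{solved} and (K3), shows that for every $r\neq 0$ the residue of $\psi_{\mathcal S}(r)$ is $\tau(r)\prod_{\pi\in\mathcal S}(1+N(\pi)^{-1})^{-1}$. Indeed, each step multiplies the residue by $(1-p^{-1})/\Delta$. Hence $Z(r,s)$ has residue $\rho(r)$.

To finish, we apply Mellin inversion and move the contour to $\Re(s)=\frac12+\eps$. The integral over this line is $E(r)$, and the two bounds follow from (K1) and (K2) for $Z$.
\end{proof}

By (K3), \eqref{twisted} and induction on the number of prime factors of $a$, we have
\begin{equation}\label{rho relation}
\rho(ra)=\overline{f_r(a)}\,\nu(a)N(a)^{-\frac16}\rho(r)\qquad\text{for squarefree $a$ coprime to $r$.}
\end{equation}
The residues are therefore essentially Gauss sums themselves, and Lemma \ref{lemma smooth} can be applied a second time to sum them.

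\begin{lemma}\label{lemma residues}
Let $\ell=0$, let $V$ be a weight, and suppose that $h\neq0$, $K\geq 1$ and $K,N(h),N(a)\ll P$. Then
$$\sum_{\substack{k\equiv\kappa\bmod9\\(k,a)=1}}\rho(hk)V\Big(\frac{N(k)}K\Big)\ll P^\eps N(h)^{\frac14}K^{\frac23}.$$
\end{lemma}

\begin{proof}
Write $k=k_0n$, where $n$ is the product of the primary primes that divide $k$ exactly once and do not divide $h$. If $\rho(hk)\neq0$, then by (K3) every prime factor of $k_0$ either divides $3h$ or occurs with exponent at least $3$. The number of such $k_0$ with $N(k_0)\leq x$ is $O(P^\eps x^{1/3})$.

Fix $k_0$ and put $Y:=K/N(k_0)$. We apply \eqref{rho relation} to $\rho(hk_0n)$, and expand the congruence condition on $n$ in the characters \eqref{nine}. The sum over $n$ becomes a combination, with bounded coefficients, of the nine sums
$$\sum_{(n,a)=1}\overline{f_r(n)}\,\nu(n)N(n)^{-\frac16}V\Big(\frac{N(n)}Y\Big),\qquad r=\eta hk_0,\quad\eta\in H.$$
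Here the factor $\overline{f_r(n)}$ already forces $n$ to be squarefree and coprime to $hk_0$. We have $\mathbf 1_{(n,a)=1}\nu(n)=\sum_{v\mid n}\mu(v)\vartheta(v)$, where $\vartheta$ is multiplicative with $\vartheta(\pi)=1$ for $\pi\mid a$ and $\vartheta(\pi)=(N(\pi)+1)^{-1}$ otherwise. By \eqref{twisted} and Lemma \ref{lemma smooth}, each of the nine sums is
$$\ll P^\eps Y^{-\frac16}\sum_v\mu^2(v)\vartheta(v)\bigg(\Big(\frac Y{N(v)}\Big)^{\frac56}+\Big(\frac Y{N(v)}\Big)^{\frac12}N(rv)^{\frac14}\bigg)\ll P^\eps\big(Y^{\frac23}+Y^{\frac13}N(hk_0)^{\frac14}\big).$$
Summing over $k_0$ with $N(k_0)\leq4K$ gives $O\big(P^\eps(K^{2/3}+N(h)^{1/4}K^{7/12})\big)$, as required.
\end{proof}

\section{Proof of Theorem \ref{theorem Gauss}}\label{section Gauss}

We may assume that $P$ is large and that $N(h)\leq P$, since otherwise the bounds are trivial. Put $U:=P^{1/4}$. We first decompose $\Lambda$ so that the longer variable is either smooth or contains a long M\"obius block.

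\begin{lemma}\label{lemma decomposition}
The function $(x,n)\mapsto\Lambda(n)F(x,N(n)/P)$ is an integral, against a measure of total mass $O(P^\eps)$, of functions $V(x)(\alpha*\beta)(n)$. Here $V$ is a weight, and $\alpha,\beta$ are convolutions of at most three blocks each, of lengths $A,B$ with $AB\asymp P$ and $A\ll P^{1/2}$. Furthermore, one of the following holds:
\begin{enumerate}
\item[(I)] $\beta$ is a smooth block;
\item[(II)] $A\gg U$, and $\beta$ contains a M\"obius block of length $\gg U$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $N(n)>U$, Vaughan's identity reads
$$\Lambda=\mu_{\leq U}*\log N-\mu_{\leq U}*\Lambda_{\leq U}*1+\mu_{>U}*1*\Lambda_{>U},$$
where the subscripts restrict the norm. We insert a smooth dyadic partition of unity in each variable. Only boxes of total length $\asymp P$ contribute. The first two terms are of type (I), with $\beta$ coming from the last factor. A factor $\log N$ is absorbed in the weight at the cost of $O(\log P)$.

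In the third term, call the variables $n_1,n_2,n_3$ and their lengths $M_1,M_2,M_3$, so that $M_1,M_3\gg U$. If $M_3\leq P^{1/2}$, we let $\alpha$ be the block in $n_3$ and obtain type (II). Otherwise $\Lambda_{>U}=\Lambda$ on this block. We then write $\Lambda(n_3)=\sum_{n_4n_5=n_3}\mu(n_4)\log N(n_5)$ and localize $n_4,n_5$ to lengths $M_4,M_5$ with $M_4M_5\asymp M_3$. There are three cases.
\begin{itemize}
\item If $M_4>U$, we form $\alpha$ from $n_1,n_2$ and $\beta$ from $n_4,n_5$. This is type (II).
\item If $M_4\leq U$ and $M_5>P^{1/2}$, we form $\beta$ from $n_5$ and $\alpha$ from $n_1,n_2,n_4$. This is type (I).
\item If $M_4\leq U$ and $M_5\leq P^{1/2}$, then $M_5\gg M_3/U>U$. We form $\alpha$ from $n_5$ and $\beta$ from $n_1,n_2,n_4$. This is type (II).
\end{itemize}
It remains to separate the variables in $F(x,N(n)/P)$ and in the dyadic cutoff on $n_4n_5$. We multiply by a fixed smooth function of $x$ that equals $1$ on $[\frac12,2]$ and is supported in $[\frac14,4]$, and we apply Mellin inversion on the imaginary axes. The weights acquire factors $t\mapsto t^{iy}$, whose derivatives grow polynomially in $y$. The decay of the Mellin transforms absorbs this growth once $J$ is large in terms of $J_0$.
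\end{proof}

Fix $V,\alpha,\beta$ as in Lemma \ref{lemma decomposition} and put $G(r):=\sum_b\beta(b)\xi(b)f_r(b)$. By \eqref{twisted},
\begin{equation}\label{merge}
\sum_n(\alpha*\beta)(n)\xi(n)f_{hk}(n)=\sum_a\alpha(a)\xi(a)f_{hk}(a)G(hka).
\end{equation}
We have $\alpha(a)\ll P^\eps$, and each value of $ka$ below arises from $O(P^\eps)$ pairs $(k,a)$.

\begin{proof}[Proof of \eqref{Gauss one}]
Here $\ell=0$. Let $\Sigma$ be the sum of \eqref{merge} over $k\equiv\kappa\bmod9$, weighted by $V(N(k)/K)$.

In case (II) we have $T\ll B/U$. The Cauchy--Schwarz inequality and Lemma \ref{lemma mean square}, with $y=h$ and $R\asymp KA$, give
\begin{align*}
\Sigma&\ll P^\eps(KA)^{\frac12}\Big(KAB+B^2+(KP)^{\frac23}\frac BU\Big)^{\frac12}\\
&\ll P^\eps\big(KA^{\frac12}P^{\frac12}+K^{\frac12}A^{-\frac12}P+(KP)^{\frac56}U^{-\frac12}\big)\ll P^\eps\big(KP^{\frac34}+K^{\frac12}P^{\frac78}+K^{\frac56}P^{\frac{17}{24}}\big).
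\end{align*}

In case (I) we insert Lemma \ref{lemma smooth}. By Cauchy--Schwarz, the terms $E(hka)$ contribute
$$\ll P^\eps(KA)^{\frac12}\big(BN(h)KA\big)^{\frac12}\ll P^\eps N(h)^{\frac12}KP^{\frac34}.$$
By \eqref{rho relation} and Lemma \ref{lemma residues}, the polar terms contribute a bounded multiple of
$$B^{\frac56}\sum_{(a,h)=1}\frac{\mu^2(a)\alpha(a)\nu(a)}{N(a)^{1/6}}\sum_{\substack{k\equiv\kappa\bmod9\\(k,a)=1}}\rho(hk)V\Big(\frac{N(k)}K\Big)\ll P^\eps N(h)^{\frac14}K^{\frac23}P^{\frac56}.$$
Since $K\leq P^{1/4}$, each of $KP^{3/4}$, $K^{5/6}P^{17/24}$ and $K^{2/3}P^{5/6}$ is at most $K^{1/2}P^{7/8}$.
\end{proof}

\begin{proof}[Proof of \eqref{Gauss two}]
Here $\ell=1$, and by \eqref{merge} it suffices to bound
$$\Sigma:=\sum_{1\leq k\leq4K}\ \sum_{N(a)\asymp A}|G(hka)|.$$
Note that now $N(k)=k^2$. If we are in case (I) and $A\leq U$, Lemma \ref{lemma smooth} gives
$$\Sigma\ll P^\eps KAB^{\frac12}\big(N(h)K^2A\big)^{\frac14}\ll P^\eps N(h)^{\frac14}K^{\frac32}P^{\frac{11}{16}}\leq P^\eps N(h)^{\frac14}K^{\frac54}P^{\frac34}.$$
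In all other cases $U\ll A\ll P^{1/2}$, and we combine Cauchy--Schwarz with Lemma \ref{lemma mean square} in two ways. With $y=h$ and $R\asymp K^2A$ we get
$$\Sigma\ll P^\eps(KA)^{\frac12}(K^2AB+B^2)^{\frac12}\ll P^\eps\big(K^{\frac32}A^{\frac12}P^{\frac12}+K^{\frac12}P^{\frac78}\big).$$
With $y=hk$ and $R\asymp A$, for each $k$ separately, we get
$$\Sigma\ll P^\eps KA^{\frac12}(AB+B^2)^{\frac12}\ll P^\eps KA^{-\frac12}P.$$
The smaller of $K^{3/2}A^{1/2}P^{1/2}$ and $KA^{-1/2}P$ is at most their geometric mean $K^{5/4}P^{3/4}$. This proves \eqref{Gauss two}, and with it Theorem \ref{theorem Gauss}.
\end{proof}

\section{The $1$-level densities}\label{section density}

We now pass from zeros to Gauss sums by Poisson summation, as in \cite{DG,DDFW}. Both $\mathcal F$ and $\mathcal E$ have positive density, so $W(X)$ and $W_{\mathcal E}(X)$ are asymptotic to positive constants times $X\int w$. We put $Q:=X^\delta$, where $\delta>0$ is small in terms of $\sigma$, and we take $\eps$ small in terms of $\delta$.

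\subsection{Cubic characters}

Let $L:=\log X$, and for nonzero $d\in\OO$ define
$$\mathcal P(d):=\sum_\pi\frac{\chi_\pi(d)\log N(\pi)}{|\pi|}\widehat\phi\Big(\frac{\log N(\pi)}L\Big).$$

\begin{lemma}\label{lemma prime sum one}
Assume GRH. If $\sigma<\frac43$, then $\sum_{d\in\mathcal F}w(N(d)/X)\mathcal P(d)\ll X^{1-\delta/2}$.
\end{lemma}

\begin{proof}
We insert $\mu^2(d)=\sum_{q^2\mid d}\mu(q)$. By GRH we have $\mathcal P(d)\ll X^\eps$ unless $d$ is a cube, and for cubes we have $\mathcal P(d)\ll X^{\sigma/2}$. Hence the terms with $N(q)>Q$ contribute
\begin{equation}\label{tail}
\ll X^{1+\eps}Q^{-1}+X^{\frac13+\frac\sigma2+\eps}.
\end{equation}

Let $N(q)\leq Q$, put $Y:=X/N(q)^2$, and choose $c$ with $cq^2\equiv1\bmod9$. We apply \eqref{Poisson} with modulus $9\pi$, writing the residues as $9\lambda x_1+\pi x_2$ with $x_1$ modulo $\pi$ and $x_2$ modulo $9$. Since $g(k,\pi)=|\pi|f_k(\pi)$, which vanishes for $k=0$, this gives
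$$\sum_{r\equiv c\bmod9}\chi_\pi(q^2r)w\Big(\frac{N(r)}Y\Big)=\frac{Y\chi_\pi(9\lambda q^2)}{81|\pi|}\sum_{k\neq0}f_k(\pi)\,\ee\Big(\frac{kc\pi'}{9\lambda}\Big)\check w\Big(\frac{YN(k)}{81N(\pi)}\Big),$$
where $\pi\pi'\equiv1\bmod9$. The exponential depends only on $k$ and $\pi$ modulo $9$. We fix the class $\kappa$ of $k$ and expand in the characters \eqref{nine}. As $f_{hk}$ vanishes on higher prime powers, the contribution of $q$ is a combination, with bounded coefficients, of $O(1)$ sums
$$Y\sum_{\substack{k\neq0\\k\equiv\kappa\bmod9}}\sum_n\frac{\Lambda(n)f_{hk}(n)}{N(n)}\widehat\phi\Big(\frac{\log N(n)}L\Big)\check w\Big(\frac{YN(k)}{81N(n)}\Big),\qquad h=\eta(9\lambda q^2)^2,\quad \eta\in H.$$
Note that $N(h)\ll Q^4$.

We split this sum smoothly into dyadic ranges $N(k)\asymp K$ and $N(n)\asymp P\ll X^\sigma$. Each function $t^j\check w^{(j)}(t)$ is bounded and rapidly decreasing. Thus the ranges with $K>X^\eps P/Y$ are negligible, and in every other range the smooth factor is $O(1/P)$ times a function $F$ as in Theorem \ref{theorem Gauss}. In these ranges $K\leq PQ^2X^{\eps-1}\leq P^{1/4}$, because $\frac34\sigma<1$. By \eqref{Gauss one}, each of them contributes
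$$\ll X^\eps Q^4\frac YP\Big(\frac PY\Big)^{\frac12}P^{\frac78}\ll Q^4X^{\frac12+\frac{3\sigma}8+\eps}.$$
The sum over the ranges and over $q$ is $O(Q^5X^{1/2+3\sigma/8+\eps})$. This and \eqref{tail} are $O(X^{1-\delta/2})$ when $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem Hecke}]
We apply the explicit formula \cite[Thm.\ 5.12]{IK} to $L(s,\chi_d)$ with $N(d)\asymp X$. The conductor and the gamma factor give $\widehat\phi(0)+O(1/L)$. The prime $\lambda$ and the powers $\pi^j$ with $j\geq3$ contribute $O(1/L)$. The squares $\pi^2$ contribute $O(\log L/L)$: we bound those with $N(\pi)\leq L^6$ trivially, and the others by GRH for the nonprincipal character $\chi_d^2$. As $\chi_d(\pi)=\chi_\pi(d)$, we arrive at
$$\sum_{\gamma_d}\phi\Big(\gamma_d\frac L{2\pi}\Big)=\widehat\phi(0)-\frac2L\Re\,\mathcal P(d)+O\Big(\frac{\log L}L\Big).$$
The theorem now follows from Lemma \ref{lemma prime sum one}.
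\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary nonvanishing}]
Given $\sigma_1>0$, let $\varphi$ be a real, even, smooth function of integral $1$, compactly supported in $(-\frac{\sigma_1}2,\frac{\sigma_1}2)$ and close in $L^2$ to the constant $1/\sigma_1$ on this interval. Then $\phi:=\widehat\varphi^{\,2}$ satisfies
\begin{equation}\label{Fejer}
\phi\geq0,\qquad\phi(0)=1,\qquad\sigma<\sigma_1,\qquad\widehat\phi(0)=\int\varphi^2\leq\frac1{\sigma_1}+\eps.
\end{equation}
Under GRH, the sum of $\phi$ over the zeros is at least the order of vanishing at the central point. We take $\sigma_1=\frac43$, choose $w\geq\mathbf 1_{[1/2,1]}$ with $\int w\leq\frac12+\eps$, and apply Theorem \ref{theorem Hecke} at $X,X/2,X/4,\dots$. This shows that the mean order of vanishing over $d\in\mathcal F$ with $N(d)\leq X$ is at most $\frac34+o(1)$, which implies the corollary.
\end{proof}

\subsection{The curves $x^3+y^3=d$}

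From now on $\ell=1$ and $L:=2\log X$. For squarefree $d$ we have
$$L(s+\tfrac12,E_d)=\sum_n\frac{\xi(n)\chi_n(d)}{N(n)^s}.$$
This is the formula of \cite[Ch.\ 18]{IR} for the model $y^2=x^3-432d^2$, with $n$ replaced by $\bar n$. For a positive integer $d$ we define
$$\mathcal P_{\mathcal E}(d):=\sum_{\pi\text{ split}}\frac{\xi(\pi)\chi_\pi(d)\log N(\pi)}{|\pi|}\widehat\phi\Big(\frac{\log N(\pi)}L\Big),$$
where $\pi$ is called split if $N(\pi)$ is a rational prime.

\begin{lemma}\label{lemma prime sum two}
Assume GRH. If $\sigma<\frac58$, then $\sum_{d\in\mathcal E}w(d/X)\mathcal P_{\mathcal E}(d)\ll X^{1-\delta/2}$.
\end{lemma}

\begin{proof}
In this proof $c,k,q,r$ are rational integers. We detect squarefree $d$ by $\sum_{q^2\mid d}\mu(q)$, with the usual M\"obius function. Here $3\nmid q$, since $9\nmid c_0$. The character $n\mapsto\xi(n)\chi_n(d)$ is never principal, so GRH gives $\mathcal P_{\mathcal E}(d)\ll X^\eps$ for all $d\asymp X$. The terms with $q>Q$ therefore contribute $O(X^{1+\eps}/Q)$.

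Let $\pi$ be split and $p=N(\pi)$. The rational integers represent all residues modulo $\pi$, and so
$$g(1,\pi)=\sum_{x=1}^p\chi_\pi(x)e\Big(\frac{x(\pi+\bar\pi)}p\Big)=\overline{\chi_\pi}(\bar\pi)\sum_{x=1}^p\chi_\pi(x)e\Big(\frac xp\Big),\qquad e(t):=\ee(t/2).$$
By reciprocity and complex conjugation, $\chi_\pi(\bar\pi)=\chi_{\bar\pi}(\pi)=\overline{\chi_\pi(\bar\pi)}$, whence $\chi_\pi(\bar\pi)=1$. Thus $g(1,\pi)$ is the Gauss sum of the Dirichlet character $\chi_\pi$ modulo $p$. For $q\leq Q$, $Y:=X/q^2$ and $cq^2\equiv c_0\bmod9$, Poisson summation over $\Z$ now gives
$$\sum_{r\equiv c\bmod9}\chi_\pi(q^2r)w\Big(\frac rY\Big)=\frac{Y\chi_\pi(9q^2)}{9|\pi|}\sum_{k\neq0}f_k(\pi)\,e\Big(\frac{kcp'}9\Big)\widehat w\Big(\frac{kY}{9p}\Big),$$
where $pp'\equiv1\bmod9$. We expand the exponential in the characters \eqref{nine}. The contribution of $q$ is then
$$\ll Y\sum_{\eta\in H}\sum_{k\neq0}\bigg|\sum_{\pi\text{ split}}\frac{\Lambda(\pi)\xi(\pi)f_{hk}(\pi)}{N(\pi)}\widehat\phi\Big(\frac{\log N(\pi)}L\Big)\widehat w\Big(\frac{kY}{9N(\pi)}\Big)\bigg|,\qquad h=\eta(9q^2)^2.$$
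Note that $N(h)\ll Q^8$ and $f_{-hk}=f_{hk}$.

We split smoothly into ranges $|k|\asymp K$ and $N(\pi)\asymp P\ll X^{2\sigma}$. As before, only $K\leq X^\eps P/Y$ matters, and then $K\leq P^{1/4}$. Adding the inert primes to the sum costs $O(X^\eps YKP^{-1/2})=O(X^{\sigma+\eps})$. By \eqref{Gauss two}, the completed sum over each range is
$$\ll X^\eps Q^8\frac YP\bigg(\Big(\frac PY\Big)^{\frac12}P^{\frac78}+\Big(\frac PY\Big)^{\frac54}P^{\frac34}\bigg)\ll Q^9X^\eps\big(X^{\frac12+\frac{3\sigma}4}+X^{2\sigma-\frac14}\big).$$
Both exponents in the last bracket are less than $1$ when $\sigma<\frac58$. Summing over the ranges and over $q\leq Q$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem curves}]
We apply the explicit formula to $L(s+\frac12,E_d)$, whose conductor is $\asymp X^2$. The conductor, the gamma factor and the prime powers are treated as in the proof of Theorem \ref{theorem Hecke}. The inert primary primes are $\pi=-p$ with $p\equiv2\bmod3$, and for these $\xi(\pi)\chi_\pi(d)=-1$ whenever $p\nmid d$. By Mertens' theorem in arithmetic progressions they contribute
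$$\frac4L\sum_{\substack{p\equiv2\bmod3\\p\nmid d}}\frac{\log p}p\widehat\phi\Big(\frac{2\log p}L\Big)=\frac{\phi(0)}2+O\Big(\frac{\log L}L\Big).$$
Hence
$$\sum_\gamma\phi\Big(\gamma\frac L{2\pi}\Big)=\widehat\phi(0)+\frac{\phi(0)}2-\frac2L\Re\,\mathcal P_{\mathcal E}(d)+O\Big(\frac{\log L}L\Big),$$
and Lemma \ref{lemma prime sum two} gives the asymptotic formula. For the last assertion we argue as in the proof of Corollary \ref{corollary nonvanishing}, using \eqref{Fejer} with $\sigma_1=\frac58$. The resulting bound is $\frac85+\frac12=\frac{21}{10}$.
\end{proof}

\end{document}
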